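\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{Co-Frobenius Coalgebras by a Rank Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iovanov's theorem that a coalgebra $C$ is left and right co-Frobenius if and only if $C\cong Rat(C^*_{C^*})$ as right $C^*$-modules, together with its left-right symmetric, functorial and bilinear forms. The proof rests on one observation: if $C$ embeds in $C^*$ as a right $C^*$-module, then for every $u\in C^*$ the rank of $c\mapsto c\cdot u$ is at most the rank of $c\mapsto u\cdot c$. No decomposition of $C$ is used, and semiperfectness is a consequence of the argument instead of an ingredient.
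\end{abstract}

\maketitle

\section*{Introduction}

A finite dimensional algebra $A$ over a field $K$ is Frobenius when $A\cong A^*$ as right $A$-modules. The side does not matter, because the transpose of such an isomorphism is an isomorphism of left modules. Lin \cite{L} carried the notion over to coalgebras of arbitrary dimension: $C$ is \emph{right (left) co-Frobenius} if it embeds in $C^*$ as a right (left) $C^*$-module, and \emph{co-Frobenius} if both conditions hold. He showed that the two conditions agree for Hopf algebras, where they express the existence of a non-zero integral, and that they differ for coalgebras in general.

The symmetry returns if the embedding is required to be onto the rational part of $C^*$. By \cite[Theorem 2.1]{GMN}, a co-Frobenius coalgebra is isomorphic to its rational dual on each side. Iovanov \cite[Theorems 2.6 and 2.8]{I1} proved the converse in a strong form: an isomorphism $C\cong Rat(C^*_{C^*})$ on just one side makes $C$ left semiperfect and yields an isomorphism $C\cong Rat({}_{C^*}C^*)$ on the other. His proof decomposes $C$ into indecomposable injectives, excludes infinite dimensional summands by means of a projective presentation chosen with Zorn's Lemma, and concludes with products of quasi-finite comodules and the Krull--Remak--Schmidt--Azumaya Theorem. The argument was condensed and extended to quasi-co-Frobenius coalgebras in \cite{I2}. In \cite{I3} it is shown that a one-sided quasi-co-Frobenius coalgebra is semiperfect on both sides, and \cite{DNT} gives short proofs of related estimates for spaces of integrals. These papers also work by matching indecomposable injective left comodules with duals of right ones.

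The purpose of this note is to prove the theorem by linear algebra, almost as in the finite dimensional case. If $\varphi:C\to C^*$ is an embedding of right modules and $u\in C^*$, then
$$\varphi(C\cdot u)=\varphi(C)u\subseteq C^*u\cong (u\cdot C)^*,$$
so $\dim(C\cdot u)\leq\dim(u\cdot C)$. This inequality gives $Rat({}_{C^*}C^*)\subseteq Rat(C^*_{C^*})$, which forces the transpose of an isomorphism $C\cong Rat(C^*_{C^*})$ to be injective. Its case of equality gives surjectivity. It therefore also replaces the results of \cite{GMN} and \cite[Corollary 1.2]{CDN}, which are quoted in \cite{I1} for the opposite implication. The statements proved here are known; to my knowledge, their derivation from this inequality is new.

One statement needs care. In \cite[Theorem 2.8]{I1} the $K$-dual and $C^*$-dual functors are written with values in $C^*$-modules. The Yoneda argument given there compares them as functors to vector spaces, which is how the result is restated in \cite{I3}, and this is the version in Theorem \ref{equiv} below. Remark \ref{modules} shows that the module-valued version is false as it stands, and proves it after a twist by an automorphism of $C^*$.

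\section{Preliminary results}

Let $C$ be a coalgebra over a field $K$, with counit $\varepsilon$ and comultiplication $c\mapsto c_1\otimes c_2$, and let $A=C^*$ be its dual algebra. The actions $f\cdot c=c_1f(c_2)$ and $c\cdot f=f(c_1)c_2$ make $C$ an $A$-bimodule, and
\begin{equation}\label{conv}
(fg)(c)=f(g\cdot c)=g(c\cdot f)\qquad (f,g\in A,\ c\in C).
\end{equation}
An element $m$ of a left $A$-module $M$ is \emph{rational} if there are finitely many $x_i\in C$ and $m_i\in M$ with $fm=\sum_i f(x_i)m_i$ for all $f\in A$. The rational elements form a submodule $Rat(M)$, and module maps preserve them. The category $\Mm^C$ of right comodules is that of left $A$-modules with $M=Rat(M)$; see \cite[Section 2.2]{DNR}. The same applies to right modules. We write
$$L=Rat({}_AA),\qquad R=Rat(A_A).$$
Replacing $C$ by its co-opposite coalgebra interchanges left and right, so every statement has a \emph{mirror} version. Dimensions take values in $\{0,1,2,\dots,\infty\}$, so that $\dim V^*=\dim V$ for every vector space $V$.

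The coalgebra $C$ is \emph{left semiperfect} if finite dimensional left comodules have projective covers. As in \cite{I1}, we use this in the equivalent form that every simple right comodule $T$ has a finite dimensional injective envelope $E(T)$; see \cite{L} or \cite[Theorem 3.2.3]{DNR}. All we need about $E(T)$ is that it is an essential extension of $T$ which embeds in $C$.

The next two lemmas are standard (compare \cite[Corollary 2.2.16]{DNR} and \cite[Proposition 1]{L}), and we include their proofs.

\begin{lemma}\label{rank}
For $u\in A$ we have $\dim Au=\dim(u\cdot C)$, and $u\in L$ if and only if this dimension is finite. In the mirror version, $u\in R$ if and only if $\dim(C\cdot u)$ is finite.
\end{lemma}
\begin{proof}
By \eqref{conv}, $fu=0$ exactly when $f$ vanishes on $u\cdot C$, so $Au\cong(u\cdot C)^*$. If $u\in L$, then $Au$ is finite dimensional by the definition of a rational element. Conversely, if $x_1,\dots,x_n$ is a basis of $u\cdot C$, write $u\cdot c=\sum_i u_i(c)x_i$ with $u_i\in A$. Then $fu=\sum_i f(x_i)u_i$ by \eqref{conv}, so $u\in L$.
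\end{proof}

A bilinear form $b$ on $C$ corresponds to a pair of linear maps $\varphi,\psi:C\to A$, each the \emph{transpose} of the other, through
$$b(c,d)=\varphi(c)(d)=\psi(d)(c).$$
The form is \emph{balanced} if $b(c\cdot f,d)=b(c,f\cdot d)$ for all $c,d\in C$ and $f\in A$. It is \emph{non-degenerate on both sides} if $\varphi$ and $\psi$ are both injective.

\begin{lemma}\label{transpose}
The map $\varphi$ is right $A$-linear if and only if $b$ is balanced, if and only if $\psi$ is left $A$-linear. In that case $\varphi(C)\subseteq R$ and $\psi(C)\subseteq L$.
\end{lemma}
\begin{proof}
By \eqref{conv},
\begin{align*}
b(c\cdot f,d)&=\varphi(c\cdot f)(d)=(f\psi(d))(c),\\
b(c,f\cdot d)&=(\varphi(c)f)(d)=\psi(f\cdot d)(c).
\end{align*}
This gives the equivalences. The inclusions hold because $C$ is rational on both sides.
\end{proof}

\section{The Main result}

\begin{proposition}\label{key}
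Let $\varphi:C\to A$ be an injective map of right $A$-modules.
\begin{enumerate}
\item[(a)] For every $u\in A$ we have $\dim(C\cdot u)\leq\dim(u\cdot C)$. In particular, $L\subseteq R$.
\item[(b)] If $C$ is also left co-Frobenius, then $\varphi(C)=R=L$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The map $\varphi$ embeds $C\cdot u$ in $Au$, because $\varphi(c\cdot u)=\varphi(c)u$. Both claims now follow from Lemma \ref{rank}.

(b) By (a) and its mirror, $L=R$ and $\dim(C\cdot u)=\dim(u\cdot C)=\dim Au$ for all $u$. If $u\in R$, this dimension is finite, so the embedding $\varphi:C\cdot u\to Au$ is onto. Since $u\in Au$, we get $u\in\varphi(C)$. Thus $R\subseteq\varphi(C)$, and the reverse inclusion is in Lemma \ref{transpose}.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.6]{I1}}]\label{main}
Let $\varphi:C\to Rat(C^*_{C^*})$ be an isomorphism of right $C^*$-modules. Then its transpose $\psi$ is an isomorphism $C\to Rat({}_{C^*}C^*)$ of left $C^*$-modules, and $C$ is left semiperfect.
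\end{theorem}
\begin{proof}
By Lemma \ref{transpose} and Proposition \ref{key}(a), $\psi$ is left $A$-linear and
$$\psi(C)\subseteq L\subseteq R=\varphi(C).$$
Suppose $\psi(d)=0$. This means that every element of $\varphi(C)$ vanishes at $d$, so every element of $\psi(C)$ does too. Hence $\varphi(d)(c)=\psi(c)(d)=0$ for all $c$, and $d=0$ because $\varphi$ is injective. Thus $\psi$ is injective. As $C$ is right co-Frobenius, the mirror of Proposition \ref{key}(b) gives $\psi(C)=L$.

Now let $T\subseteq E(T)\subseteq C$ be a simple right comodule and its injective envelope, and take $0\neq t\in T$. Choose $d$ with $\varphi(t)(d)\neq0$, and put $u=\psi(d)\in L\subseteq R$. The left $A$-linear map $c\mapsto c\cdot u$ does not kill $t$, since $\varepsilon(t\cdot u)=u(t)\neq0$. It is therefore injective on the simple module $T$, and hence on its essential extension $E(T)$. So $E(T)$ embeds in $C\cdot u$, which is finite dimensional by Lemma \ref{rank}.
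\end{proof}

\begin{remark}
The last paragraph does not use the surjectivity of $\varphi$. It shows that every right co-Frobenius coalgebra is left semiperfect, which is the co-Frobenius case of the result of \cite{I3} mentioned in the Introduction. The equality $L=R$ is known for all left and right semiperfect coalgebras \cite[Theorem 2.4]{BDGN}. For a coalgebra already known to be co-Frobenius, the injectivity of the transpose is \cite[Lemma 1.5]{CDN}, where it is deduced from the density of the rational dual.
\end{remark}

\begin{theorem}[{\cite[Theorem 2.8]{I1}}]\label{equiv}
For a coalgebra $C$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $C$ is left and right co-Frobenius.
\item[(ii)] $C\cong Rat({}_{C^*}C^*)$ as left $C^*$-modules.
\item[(iii)] $\Hom_K(-,K)$ and $\Hom_{C^*}(-,C^*)$ are naturally isomorphic as functors from $\Mm^C$ to vector spaces.
\item[(iv)] The mirror of {\rm (ii)} holds; equivalently, the mirror of {\rm (iii)} holds.
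\item[(v)] $C$ carries a balanced bilinear form which is non-degenerate on both sides.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is the mirror of Proposition \ref{key}(b). (ii)$\Rightarrow$(v) follows from the mirror of Theorem \ref{main} and Lemma \ref{transpose}. (v)$\Rightarrow$(i) is Lemma \ref{transpose}.

For (ii)$\Leftrightarrow$(iii) we use the Yoneda Lemma, as in \cite{I1} and \cite[Section 5]{CDN}. For $M\in\Mm^C$, with coaction $m\mapsto m_0\otimes m_1$, there is a natural isomorphism
\begin{equation}\label{cofree}
\Hom_K(M,K)\to\Hom_A(M,C),\qquad \lambda\mapsto\widehat\lambda,\quad \widehat\lambda(m)=\lambda(m_0)m_1,
\end{equation}
whose inverse is composition with $\varepsilon$. Also $\Hom_A(M,A)=\Hom_A(M,L)$, since $M$ is rational. So the two functors are represented by the objects $C$ and $L$ of $\Mm^C$, and they are isomorphic exactly when these objects are.

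Finally, (i) is its own mirror, so it is equivalent to each condition in (iv).
\end{proof}

\begin{remark}\label{modules}
Both functors in (iii) carry right $A$-actions, given by $(\lambda f)(m)=\lambda(fm)$ on $\Hom_K(M,K)$ and by $(\alpha f)(m)=\alpha(m)f$ on $\Hom_A(M,A)$. A natural isomorphism respecting these actions certainly implies (iii). For semiperfect $C$, however, such an isomorphism exists only when $C$ is a symmetric coalgebra \cite[Theorems 5.1 and 5.3]{CDN}, and (i) does not imply this.

For an explicit example, let $C$ have basis $g,h,x,y$, with $g,h$ grouplike and
$$\Delta(x)=g\otimes x+x\otimes h,\qquad \Delta(y)=h\otimes y+y\otimes g.$$
The form with $b(h,x)=b(x,g)=b(g,y)=b(y,h)=1$, and zero on all other pairs of basis elements, is balanced and non-degenerate on both sides. So $C$ is co-Frobenius. For $M=Kg$, the space $\Hom_A(M,A)$ is then one dimensional, spanned by $g\mapsto b(-,g)=x^*$, where $x^*$ belongs to the dual basis. Since $x^*f=f(h)x^*$, an element $f\in A$ acts on this space by the scalar $f(h)$. On $\Hom_K(M,K)$ it acts by $f(g)$, so the two modules are not isomorphic.

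What holds for every co-Frobenius coalgebra is the module-valued statement up to a Nakayama automorphism (compare \cite[Section 6]{CDN}). Take $b$ as in (v). By Proposition \ref{key}(b) and its mirror, $\varphi$ and $\psi$ are isomorphisms onto the two-sided ideal $L=R$. For $f\in A$, the map $c\mapsto\psi^{-1}(\psi(c)f)$ is a left $A$-linear endomorphism of $C$. By \eqref{cofree} with $M=C$, there is a unique $\nu(f)\in A$ such that
$$\psi(c)f=\psi(c\cdot\nu(f)),\qquad\text{that is,}\qquad b(f\cdot d,c)=b(d,c\cdot\nu(f))$$
for all $c,d\in C$. The first formula shows that $\nu$ is an algebra map. The mirror construction gives a map $\mu:A\to A$ with $b(\mu(f)\cdot d,c)=b(d,c\cdot f)$, and $\mu=\nu^{-1}$ by non-degeneracy. Since $\widehat{\lambda f}(m)=\widehat\lambda(m)\cdot f$, the natural isomorphism
$$\Theta:\Hom_K(M,K)\to\Hom_A(M,A),\qquad \Theta(\lambda)=\psi\circ\widehat\lambda,$$
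satisfies $\Theta(\lambda\,\nu(f))=\Theta(\lambda)f$. Thus $C$ is co-Frobenius if and only if the two functors from $\Mm^C$ to right $C^*$-modules become isomorphic after one of them is twisted by an algebra automorphism of $C^*$.
\end{remark}

\end{document}
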